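\documentclass[aps,showpacs,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Strong supercritical collapse and exact criteria for collapse and self-trapping of Bose-Einstein condensates with $1/r^b$ interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Bose-Einstein condensate with the interaction $f({\bf n})/r^b$, $0<b<3$, and no contact term. We prove that supercritical collapse need not be weak. For every $2<b<3$, for isotropic attraction and all nearby axially symmetric potentials, and for any number of particles and any energy, there is a solution in which the whole condensate forms a thin ring and falls into one point. The radius of the ring vanishes as $(T-t)^{(3-b)/(4-b)}$ and the kinetic energy grows as $(T-t)^{-2/(4-b)}$. For arbitrary angular dependence we also obtain a necessary and sufficient condition for collapse ($b\ge2$) and for stable self-trapping ($b<2$). Attraction in a range of angles is enough only for $b\le1$. For $2\le b<3$ collapse is possible exactly when the Fourier transform of the potential is negative somewhere.
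\end{abstract}

\pacs{03.75.Kk, 03.75.Lm}
\maketitle

Attraction between atoms can drive a Bose-Einstein condensate (BEC) to collapse in a finite time. A collapse is called strong if the singularity captures a finite number of particles, and weak if the number of particles in the collapsing core tends to zero \cite{ZK}. For contact interaction in three dimensions (3D) the standard self-similar collapse is weak. Strong collapse in the form of a contracting spherical shell was studied numerically in Ref.~\cite{FGW} and constructed rigorously in Refs.~\cite{MRS,HPR}. Collapse onto a circle of fixed radius is also known \cite{HR,Zw}. For dipole-dipole interaction collapse was established in Ref.~\cite{L02}, and the parameters which allow it were found in Ref.~\cite{CMS} from the sign of the Fourier transform of the interaction.

Lushnikov \cite{L} considered the general long-range potential
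\begin{equation}\label{V}
V({\bf r})=\frac{f({\bf n})}{r^b},\qquad {\bf n}=\frac{\bf r}{r},\qquad {\bf r}=(x_1,x_2,x_3).
\end{equation}
He showed that collapse requires $b\ge2$, and that for constant $f<0$ there is a critical number of particles at $b=2$ and a stable soliton for $b<2$. Two further conclusions were put forward without proof. The first is that any $f$ which is negative in a range of angles gives negative energy, and presumably a stable soliton, for $b<2$. The second, based on a scaling argument, is that collapse for $b>2$ is weak. Later studies of collapse for power-law kernels \cite{MSK,AR,YRZ} treat isotropic interactions by virial, variational or numerical methods. We are not aware of any solution in 3D with $2<b<3$ whose collapse has been described rigorously.

Here we address both questions. We find which potentials (\ref{V}) allow collapse or self-trapping, and show that the first conclusion holds in general only for $b\le1$. We then prove our main result: strong collapse occurs for every $2<b<3$, through a ring which shrinks to a point.

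We omit the trap and the contact term and set $\hbar=m=1$. The condensate then obeys the nonlocal Gross-Pitaevskii equation (NGPE)
\begin{equation}\label{GP}
i\partial_t\Psi={\cal H}(\Psi)\equiv-\tfrac12\nabla^2\Psi+(V*|\Psi|^2)\Psi ,
\end{equation}
where $0<b<3$ and $f$ is even and continuous. We write $\|\cdot\|$ for the $L^2$ norm, $(u,v)={\rm Re}\int\bar uv$, and $D(\rho,\rho')=\int\rho\,V*\rho'$. Positive constants $C$ and $\delta$ may change from line to line. NGPE conserves the number of particles $N=\|\Psi\|^2$ and the energy
\[
E=E_K+E_R,\qquad E_K=\tfrac12\|\nabla\Psi\|^2,\qquad E_R=\tfrac12D(|\Psi|^2,|\Psi|^2).
\]
Initial data in $H^1$ give a unique solution, which exists for all time unless $E_K\to\infty$ in a finite time \cite{Caz}. That event is the collapse. If the mean square radius $\langle r^2\rangle=N^{-1}\int r^2|\Psi|^2$ is finite, the virial theorem \cite{L,Caz} reads
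\begin{equation}\label{virial}
N\partial_t^2\langle r^2\rangle=4E_K+2bE_R=2bE-(2b-4)E_K .
\end{equation}

Call $V$ \emph{binding} if $E_R<0$ for at least one $\Psi\in H^1$. This property decides both collapse and self-trapping.

\medskip
\noindent(A) \emph{If $V$ is not binding, no solution collapses, and every nonzero solution with finite $\langle r^2\rangle$ spreads without bound. If $V$ is binding and $b>2$, collapsing solutions exist for every $N>0$. If $V$ is binding and $b=2$, there is $0<N_c<\infty$ such that they exist for every $N>N_c$ and for no $N<N_c$. If $V$ is binding and $b<2$, then $E$ has minimizers for every $N$, and the set of these self-trapped states is stable.}
\medskip

The arguments for (A) are those of Refs.~\cite{L,CL}, and we check that they do not use the sign of $f$. If $E_R\ge0$ for all $\Psi$, then $E_K\le E$, and (\ref{virial}) gives $N\partial_t^2\langle r^2\rangle\ge2\min(b,2)E>0$.

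Let $V$ be binding. By density, $E_R<0$ for a smooth compactly supported $\Psi$ with any given $N$. The dilation $\Psi\to a^{-3/2}\Psi({\bf r}/a)$ gives
\begin{equation}\label{scal}
E(a)=a^{-2}E_K+a^{-b}E_R .
\end{equation}
For $b>2$ and small $a$ this is negative, so (\ref{virial}) forces collapse. For $b=2$ let $N_c$ be the infimum of $NE_K/|E_R|$ over states with $E_R<0$. It is positive by Hardy's inequality. For $N<N_c$ we have $E\ge(1-N/N_c)E_K$, while for $N>N_c$ there are smooth compactly supported data with $E<0$.

For $b<2$ the bound $|E_R|\le CN^{2-b/2}E_K^{b/2}$ of Ref.~\cite{L} and (\ref{scal}) show that the infimum of $E$ at fixed $N$ is $e(N)=-CN^{(4-b)/(2-b)}$, and that a minimizing sequence $\Psi_j$ is bounded in $H^1$. By the Hardy-Littlewood-Sobolev inequality, $D$ is bounded on $L^q$ with $q=6/(6-b)$. Hence $\Psi_j$ does not tend to zero in $L^{2q}$. After translations a subsequence therefore has a weak limit $\Psi_*$ with $N_*>0$ particles \cite{Lions}. In $L^q$ we have $\bar\Psi_*(\Psi_j-\Psi_*)\to0$ strongly and $|\Psi_j-\Psi_*|^2\to0$ weakly. Thus $E(\Psi_j)=E(\Psi_*)+E(\Psi_j-\Psi_*)+o(1)$, and so $e(N)\ge e(N_*)+e(N-N_*)$. Since $(4-b)/(2-b)>1$, this forces $N_*=N$, and then $\Psi_j\to\Psi_*$ in $H^1$. Compactness of all minimizing sequences, with conservation of $N$ and $E$, gives stability of the set of minimizers in $H^1$ \cite{CL}.

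Now we express the binding condition through $f$. Let $\hat V$ be the Fourier transform of $V$.

\medskip
\noindent(B) \emph{For $b\le1$, $V$ is binding if and only if $f<0$ somewhere. For $2\le b<3$, it is binding if and only if $\hat V<0$ somewhere. If $f={\bf n}\cdot B{\bf n}$, where the symmetric matrix $B$ has eigenvalues $a_1\le a_2\le a_3$, then $V$ is binding if and only if}
\begin{equation}\label{quad}
a_1<0\ \ (b\le1),\qquad a_1+(b-1)a_2<0\ \ (1\le b\le2),\qquad a_1+a_2+(b-2)a_3<0\ \ (2\le b<3).
\end{equation}

For the density $\exp(-2{\bf r}\cdot M{\bf r})$ with a positive definite matrix $M$, the energy $E_R$ is a positive multiple of
\begin{equation}\label{gauss}
\int_{S^2}f({\bf n})\,({\bf n}\cdot M{\bf n})^{-(3-b)/2}\,d{\bf n}.
\end{equation}
Let $b\le1$ and take a needle, $M={\rm diag}(1,1,\epsilon^2)$. As $\epsilon\to0$ the normalized weight in (\ref{gauss}) concentrates at the poles, because $3-b\ge2$. The axis is arbitrary, so any negative value of $f$ gives binding. The converse is obvious.

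Let $2\le b<3$. Integration along rays gives $\hat V({\bf k})=C|{\bf k}|^{b-3}F({\bf k}/|{\bf k}|)$. Here $F({\bf e})=\int f({\bf n})|{\bf n}\cdot{\bf e}|^{b-3}d{\bf n}$ for $b>2$, and $F({\bf e})=\int f({\bf n})\delta({\bf n}\cdot{\bf e})d{\bf n}$ for $b=2$. If $F\ge0$, then $E_R\ge0$ by Plancherel's theorem. If $F({\bf e})<0$, take ${\bf e}$ as the third axis and use a pancake, $M={\rm diag}(\epsilon^2,\epsilon^2,1)$, as was done for dipoles in Ref.~\cite{CMS}. Then (\ref{gauss}) tends to $F({\bf e})$, after division by $2\ln(1/\epsilon)$ if $b=2$.

For quadratic $f$, the identity $\partial_i(x_jr^{-b})=\delta_{ij}r^{-b}-bx_ix_jr^{-b-2}$ gives
\begin{equation}\label{FT}
\hat V({\bf k})=C|{\bf k}|^{b-3}\left[{\rm tr}\,B-(3-b)\,{\bf k}\cdot B{\bf k}/|{\bf k}|^2\right].
\end{equation}
So only the range $1<b<2$ of (\ref{quad}) remains. Let $B$ be diagonal. If $a_1+(b-1)a_2\ge0$, write $B={\rm diag}(a_1,a_2,a_2)+{\rm diag}(0,0,a_3-a_2)$. The first part gives $\hat V\ge0$ by (\ref{FT}) and the second gives $V\ge0$, so $E_R\ge0$. Conversely, take $M={\rm diag}(\epsilon^2,1,\ell^2)$, multiply (\ref{gauss}) by $\ell$, and let first $\ell\to\infty$ and then $\epsilon\to0$. The limit is a positive multiple of
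\[
\int_0^{2\pi}(a_1\cos^2\phi+a_2\sin^2\phi)\,|\sin\phi|^{b-2}d\phi=C\,[a_1+(b-1)a_2].
\]
This proves (B). For example, $f=1-\nu n_3^2$ is binding exactly for $\nu>\max(1,b)$. For $1<\nu\le b$ it is attractive in a cone of directions, yet there is neither self-trapping nor collapse.

We now turn to the type of collapse. From here on $2<b<3$, and $f$ is smooth and depends only on $n_3^2$. The cross-section of a straight filament perpendicular to the $x_3$ axis is governed by the two-dimensional (2D) operator
\[
{\cal H}_0(u)=-\tfrac12\nabla^2u+(k_0*|u|^2)u,\qquad k_0(z)=\frac1{2\pi}\int_{-\infty}^\infty V(z_1,s,z_2)\,ds .
\]
Let $E_0$ be the corresponding energy. The kernel $k_0$ has degree $1-b>-2$, so this 2D problem is subcritical. All functions of $y=(y_1,y_2)$ below are even in $y_2$, and a prime on ${\cal H}$ denotes its real-linear derivative. We need a nondegenerate stable cross-section.

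\medskip
\noindent(H) \emph{There are $\kappa>0$ and a real Schwartz function $Q\ne0$ with ${\cal H}_0(Q)+\kappa Q=0$, such that $L={\cal H}_0'(Q)+\kappa$ satisfies $(Lv,v)\ge\delta\|v\|_{H^1}^2$ for all complex $v$ with $\int Qv=\int v\,\partial_1Q=0$.}
\medskip

The rescaling $Q\to a^{(5-b)/2}Q(ay)$, $\kappa\to a^2\kappa$ multiplies $\|Q\|^2$ by $a^{3-b}$, so we may assume $\|Q\|^2=N$. Stationarity of $E_0$ under dilations at fixed $N$ gives $E_0(Q)=-\frac{3-b}{2(b-1)}\|\nabla Q\|^2<0$. Define $c_0=[-2E_0(Q)/N]^{1/2}$ and $r_\perp=(x_1^2+x_2^2)^{1/2}$.

\medskip
\noindent(C) \emph{For each $2<b<3$ there is $\delta_b>0$ such that} (H) \emph{holds whenever $\max|f+1|\le\delta_b$, and for all positive multiples of such $f$. Whenever} (H) \emph{holds, for every $N>0$ and every real $E$ there is a solution of (\ref{GP}) with $N$ particles and energy $E$, continuous in $H^3$ on an interval $[T-t_0,T)$, such that as $t\to T$}
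\begin{equation}\label{main1}
\Big\|\Psi-\frac{e^{i\vartheta(t)-ic_0y_1}}{w\sqrt{2\pi R}}\,Q(y)\Big\|\to0,\qquad y=\frac{(r_\perp-R,\;x_3)}{w},\qquad w=R^{1/(3-b)},
\end{equation}
\begin{equation}\label{main2}
R\simeq\Big[\frac{4-b}{3-b}\,c_0(T-t)\Big]^{\frac{3-b}{4-b}},\qquad \langle r^2\rangle\simeq R^2,\qquad E_K\simeq\frac{\|\nabla Q\|^2}{(b-1)w^2}.
\end{equation}
\emph{Here $\vartheta(t)$ is real, and $\simeq$ means that the ratio tends to one. In particular $|\Psi|^2\to N\delta({\bf r})$, so the collapse is strong and captures all particles.}
\medskip

We first verify (H). For $f=-1$ we have $k_0=-C|z|^{1-b}$, and we use two known facts about the planar Choquard equation $-\nabla^2Q+Q=(|y|^{\alpha-2}*Q^2)Q$ with $0<\alpha<2$. It has a positive radial $H^1$ solution \cite{MV}. The linearization at that solution on real functions has exactly one negative eigenvalue, and its kernel is spanned by $\partial_1Q$ and $\partial_2Q$ (Theorem 1.2 of Fan, Li and Zhang \cite{FLZ}). We take $\alpha=3-b$.

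Let $L_+$ and $L_-$ be the actions of $L$ on real and imaginary parts. Since $Q>0$, the operator $L_-$ is nonnegative and its kernel is spanned by $Q$. For $Q_1=\frac{5-b}2Q+y\cdot\nabla Q$, rescaling gives $L_+Q_1=-2\kappa Q$ and $(Q_1,Q)=\frac{3-b}2N>0$. Thus $Q_1$ is a negative direction of $L_+$ and is $L_+$-orthogonal to every $v\perp Q$. It follows that $L_+\ge0$ on $Q^\perp$, with equality only on its kernel. The forms of $L_\pm$ are compact perturbations of that of $-\frac12\nabla^2+\kappa$, so this positivity implies the bound in (H).

If $\max|f+1|\le\delta_b$, then $k_0$ changes by at most $C\delta_b|z|^{1-b}$ and stays even in each variable. On $H^1$ functions even in each variable $L_+$ is invertible. The implicit function theorem gives a nearby solution $Q$, for which the bound in (H) persists. The potential $k_0*Q^2$ is bounded and vanishes at infinity, so elliptic estimates show that $Q$ is a Schwartz function. A positive factor in $f$ is absorbed in the amplitude of $Q$.

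To prove the rest of (C) we construct a ring which expands from a point at $t=0$, and reverse time at the end. The strategy, an accurate approximate solution followed by an estimate from the singular time using energy and localized momentum, follows Merle, Rapha\"el and Szeftel \cite{MRS}; see also Ref.~\cite{KMR}. In our case the solution concentrates on a curve instead of a sphere and the interaction is nonlocal. We also replace the modulation equations for the profile by constraints on $N$ and $E$.

Let $w$ and $y$ be as in (\ref{main1}). The small parameter is the aspect ratio $h=w/R=w^{b-2}$. For $v(y)$ supported in the disc $|y|\le1/(2h)$, put
\[
[v]=\frac{e^{i\theta}\,v(y)}{w\sqrt{2\pi r_\perp}} .
\]
This map preserves scalar products. Moreover ${\cal H}([v])=w^{-2}[{\cal H}_h(v)]$, where
\[
{\cal H}_h(v)=-\tfrac12\nabla^2v-\frac{h^2v}{8(1+hy_1)^2}+v\int k_h(y,y')|v(y')|^2dy',\qquad
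k_h=\frac{w^2}{2\pi}\int_{-\pi}^\pi V({\bf r}-{\bf r}')\,d\phi ,
\]
and $\phi$ is the azimuthal angle between ${\bf r}$ and ${\bf r}'$. Likewise $E([v])=w^{-2}E_h(v)$, where $E_h$ is the energy of ${\cal H}_h$. Set $z=y-y'$, $p=(1+hy_1)(1+hy_1')$ and $hs=2\sqrt p\sin(\phi/2)$. Axial symmetry and $w^{3-b}=R$ give
\begin{equation}\label{kh}
k_h=\frac1{2\pi}\int_{|hs|<2\sqrt p}\frac{V(z_1,s,z_2)}{\sqrt{p-h^2s^2/4}}\,ds .
\end{equation}
For $y,y'$ in the disc, with all derivatives taken at fixed $z$, we claim that
\begin{equation}\label{kest}
|(h\partial_h)^l\partial_y^\gamma(k_h-k_0)|\le C_{l\gamma}\,h\,(1+|y|+|z|)\,|z|^{1-b}.
\end{equation}
Fix a smooth even cutoff $\chi$ which equals $1$ on $[0,1/4]$ and vanishes on $[1/2,\infty)$, and split (\ref{kh}) with $\chi(hs)$. In the near part $V$ is multiplied by a smooth function $g(hs,hy_1,hy_1')$ with $g(0)=1$ and with bounded support in its first argument. The indicated derivatives of $g-1$ are bounded by $Ch(1+|s|+|y|+|z|)$. Since $b>2$, we have $\int|s||V|ds\le C|z|^{2-b}$, and (\ref{kest}) follows for this part. In the far part $\phi$ stays away from zero. Returning to the variable $\phi$, we see that this part is $h^{b-1}$ times a smooth function of $(hy,hy')$. Finally $h^{b-1}\le h|z|^{2-b}$, because $|z|\le1/h$.

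Let $S^j$ be the class of real or Schwartz-valued functions $v$ of small $h>0$ for which every seminorm of every $(h\partial_h)^lv$ is $O(h^j)$. Put $S^\infty=\bigcap_jS^j$ and $\tilde v=\chi(h|y|)v$. For $v\in S^0$ we have $\tilde v-v\in S^\infty$. By (\ref{kest}), ${\cal H}_h(\tilde v)-{\cal H}_0(v)$ is the sum of a linear and a trilinear expression in $v$, each of which raises the total order by one. The same holds for the quadratic and quartic parts of $E_h(\tilde v)-E_0(v)$.

We look for an approximate solution $U=[\tilde u]$ with $\dot R=c/w$ and $\dot\theta=\Omega/w^2$, where $u$, $c$ and $\Omega$ depend on $h$. The chain rule gives
\begin{equation}\label{dt}
w^2\partial_t[v]=[(i\Omega-c\partial_1+ch\Lambda)v],\qquad \Lambda=\frac{(b-2)h\partial_h-1-y\cdot\nabla}{3-b}.
\end{equation}
The residual is therefore
\[
{\cal E}\equiv{\cal H}(U)-i\partial_tU=w^{-2}[{\cal R}],\qquad
{\cal R}={\cal H}_h(\tilde u)+\Omega\tilde u+ic\,\partial_1\tilde u-ich\Lambda\tilde u .
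\]
At $h=0$ the equation ${\cal R}=0$ is solved by the moving soliton $u_0=e^{ic_0y_1}Q$, with $c=c_0$ and $\Omega=\Omega_0\equiv\kappa+c_0^2/2$. Our choice of $c_0$ makes $E_0(u_0)=0$. The linearization
\[
L_0={\cal H}_0'(u_0)+\Omega_0+ic_0\partial_1=e^{ic_0y_1}Le^{-ic_0y_1}
\]
annihilates $iu_0$ and $\partial_1u_0$. By (H) it is coercive on the orthogonal complement of the four-dimensional real space ${\cal Z}={\rm span}\{u_0,\,i\partial_1u_0,\,iu_0,\,\partial_1u_0\}$.

We introduce two real multipliers $\lambda_1,\lambda_2$ and show by induction on $j$ that we can achieve
\begin{equation}\label{ind}
{\cal R}+\lambda_1iu_0+\lambda_2\partial_1u_0\in S^j,\qquad \|\tilde u\|^2-N\in S^j,\qquad E_h(\tilde u)-w^2E\in S^j ,
\end{equation}
with $(u,\Omega,c,\lambda_1,\lambda_2)-(u_0,\Omega_0,c_0,0,0)\in S^1$. For $j=1$ the values at $h=0$ suffice, because $w^2=h^{2/(b-2)}\in S^1$. Suppose the three defects in (\ref{ind}) are $d_0,d_1,d_2\in S^j$. We add corrections $(v,\Omega',c',\lambda_1',\lambda_2')$ which solve
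\begin{gather*}
L_0v+\Omega'u_0+c'i\partial_1u_0+\lambda_1'iu_0+\lambda_2'\partial_1u_0=-d_0,\\
2(u_0,v)=-d_1,\qquad 2(\Omega_0u_0+ic_0\partial_1u_0,v)=d_2,\qquad (iu_0,v)=(\partial_1u_0,v)=0 .
\end{gather*}
Since $c_0\ne0$, the second line prescribes the projection of $v$ on ${\cal Z}$. The first line prescribes $L_0v$ modulo ${\cal Z}$ and then fixes the four scalars. The Lax-Milgram lemma gives a unique solution in $H^1$. Since $\kappa>0$ and $k_0*Q^2$ vanishes at infinity, weighted elliptic estimates show that the solution operator is continuous on the Schwartz space. It does not depend on $h$, so the corrections lie in $S^j$. Every term omitted from this linear system contains a correction together with either a further order in $h$ or a second correction. The new defects therefore lie in $S^{j+1}$. Asymptotic (Borel) summation of the corrections gives (\ref{ind}) with $j=\infty$.

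The conservation laws now remove the multipliers. We have the exact identities
\[
\partial_tN(U)=-2(iU,{\cal E}),\qquad \partial_tE(U)=2(\partial_tU,{\cal E}),
\]
whose left sides lie in $S^\infty$ by (\ref{ind}). So, modulo $S^\infty$, the residual ${\cal R}$ is orthogonal to two functions which equal $iu_0$ and $i\Omega_0u_0-c_0\partial_1u_0$ modulo $S^1$. It also lies in the span of $iu_0$ and $\partial_1u_0$ modulo $S^\infty$. Since $c_0\ne0$, we get $\lambda_1,\lambda_2\in S^\infty$ and hence ${\cal R}\in S^\infty$.

Define $R(t)$ by $t=\int_0^R(w/c)\,dR$. Then
\begin{equation}\label{t}
t\simeq\frac{3-b}{(4-b)c_0}\,Rw ,
\end{equation}
so $h/w^2$ and $\dot R/R$ are both comparable to $1/t$, and $h$, $w$, $R$ are comparable to positive powers of $t$. Write $O(t^\infty)$ for a quantity which is $O(t^K)$ for every $K$. Then ${\cal E}$, $\partial_t{\cal E}$ and $\partial_tN(U)$ are $O(t^\infty)$, the first two in every Sobolev norm.

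Next we prove that perturbations of $U$ grow at most like a power of $t$. We work with axially symmetric functions which are even in $x_3$. The linearized NGPE is
\begin{equation}\label{lin}
i\partial_t\eta=A\eta,\qquad A\eta=-\tfrac12\nabla^2\eta+(V*|U|^2)\eta+2\,U\,V*{\rm Re}(\bar U\eta).
\end{equation}
Since $V\in L^1+L^\infty$, the operators $A+\frac12\nabla^2$ and $\partial_tA$ are bounded on each $H^k$ by a power of $1/t$. Hence (\ref{lin}) has a real-linear propagator ${\cal S}(t,t')$ on $H^k$. We claim that for small $t_0$ and some $m$,
\begin{equation}\label{prop}
\|{\cal S}(t,t')\|_{H^k\to H^k}\le C\,t'^{\,-m},\qquad 0<t'\le t\le t_0,\quad k=1,3 .
\end{equation}
By density it is enough to treat smooth solutions.

We pass to a frame which moves with the ring. Let ${\bf X}=\varphi({\bf r}/R)\nabla r_\perp$, where $0\le\varphi\le1$ is a fixed smooth symmetric function with compact support away from the axis. We choose $\varphi=1$ near the torus $|y|\le1/(2h)$, which is a fixed set in the variable ${\bf r}/R$. Define
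\[
P=-i\big({\bf X}\cdot\nabla+\tfrac12\nabla\cdot{\bf X}\big),\qquad G=\dot\theta-\dot RP,\qquad {\cal D}=\partial_t-iG,\qquad {\cal L}=A+G .
\]
Then (\ref{lin}) reads ${\cal D}\eta=-i{\cal L}\eta$. By a ring function we mean $[v]$ with $v\in S^0$ supported in the disc. For such functions $wP[v]=[-i\partial_1v]$, so (\ref{kest}) and (\ref{dt}) give
\begin{equation}\label{ring}
w^2{\cal D}[v]=[ch\Lambda v],\qquad w^2{\cal L}[v]=[L_0v+O(h)].
\end{equation}
Put $e_1=iU$ and $e_2=w^2\partial_tU$. Their limiting profiles span the same plane as $iu_0$ and $\partial_1u_0$, so
\begin{equation}\label{e}
\|{\cal D}e_j\|+\|{\cal L}e_j\|\le C/t,\qquad \|{\cal L}(ie_j)\|\le Cw^{-2}.
\end{equation}
The limiting profiles of $e_1,e_2,ie_1,ie_2$ span ${\cal Z}$.

For ring functions $U_1,U_2$, the integral of $|U_1U_2|$ over any ball of radius $\ell$ is at most $C\min\{\ell^3/(Rw^2),\,\ell/R\}$. Integration against $b\,\ell^{-b-1}d\ell$, followed by the Cauchy-Schwarz inequality, gives
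\begin{equation}\label{pot}
r^{-b}*|U_1U_2|\le Cw^{-2},\qquad
\iint\frac{|U_1\zeta|({\bf r})\,|U_2\zeta|({\bf r}')}{|{\bf r}-{\bf r}'|^b}\,d^3{\bf r}\,d^3{\bf r}'\le Cw^{-2}\|\zeta\|^2 .
\end{equation}
In the region $|y|\ge h^{-1/2}$ the first bound improves to $Ch^{(b-1)/2}w^{-2}$, since balls with $\ell<wh^{-1/2}/2$ then meet only the rapidly decaying tails.

Let $\|\zeta\|_w^2=\|\nabla\zeta\|^2+w^{-2}\|\zeta\|^2$, and consider the form
\[
({\cal L}\zeta,\zeta)=\tfrac12\|\nabla\zeta\|^2+\dot\theta\|\zeta\|^2-\dot R\int{\bf X}\cdot{\rm Im}(\bar\zeta\nabla\zeta)+D(|U|^2,|\zeta|^2)+2D({\rm Re}\,\bar U\zeta,{\rm Re}\,\bar U\zeta).
\]
It has two properties. The first is that for any smooth $\zeta(t)$,
\begin{equation}\label{der}
\Big|\frac d{dt}({\cal L}\zeta,\zeta)-2({\cal L}\zeta,{\cal D}\zeta)\Big|\le\frac Ct\|\zeta\|_w^2 .
\end{equation}
To see this, write $\partial_t\zeta={\cal D}\zeta+iG\zeta$ and $\partial_tU={\cal D}U+iGU$. The terms with ${\cal D}\zeta$ give $2({\cal L}\zeta,{\cal D}\zeta)$. The terms with ${\cal D}U$ obey the bound by (\ref{ring}) and (\ref{pot}). The explicit time dependence of $G$ obeys it because $|\ddot\theta|\le C/(tw^2)$ and $|\partial_t(\dot R{\bf X})|\le C/(tw)$.

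It remains to consider the flow generated by $iG$. It leaves $(G\zeta,\zeta)$ unchanged. It changes the kinetic term at a rate at most $C\dot R\,(R^{-1}\|\nabla\zeta\|^2+R^{-2}\|\zeta\|\|\nabla\zeta\|)$, which obeys the bound. It transports the densities $|U|^2$, $|\zeta|^2$ and $\bar U\zeta$ with the velocity $\dot R{\bf X}$. The rate of change of each $D$ term is thus obtained by replacing $V$ with
\[
\dot R\,\big({\bf X}({\bf r})-{\bf X}({\bf r}')\big)\cdot\nabla V({\bf r}-{\bf r}')=O\big(t^{-1}|{\bf r}-{\bf r}'|^{-b}\big).
\]
Now (\ref{pot}) completes the proof of (\ref{der}).

The second property is that for small $t$,
\begin{equation}\label{coer}
({\cal L}\zeta,\zeta)\ge\delta\|\zeta\|_w^2-Cw^{-2}\sum_{j=1,2}\big\{(\zeta,e_j)^2+(\zeta,ie_j)^2\big\}.
\end{equation}
Take a smooth partition $\chi_{\rm in}^2+\chi_{\rm out}^2=1$ depending on $h^{1/2}|y|$, with $\chi_{\rm in}=1$ for $|y|\le h^{-1/2}$ and $\chi_{\rm in}=0$ for $|y|\ge2h^{-1/2}$. The form splits into its values on $\chi_{\rm in}\zeta$ and $\chi_{\rm out}\zeta$, with an error $O(h)\|\zeta\|_w^2$. This error comes from the gradients of the cutoffs and from the tail of $U$ in the last $D$ term.

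On $\chi_{\rm out}\zeta$ both $D$ terms are $o(1)\|\zeta\|_w^2$. The other three terms are coercive there, because $|{\bf X}|\le1$ and $\Omega_0>c_0^2/2$. For $\chi_{\rm in}\zeta=[v]$, estimate (\ref{kest}) gives
\[
w^2({\cal L}[v],[v])=(L_0v,v)+O(h^{1/2})\|v\|_{H^1}^2 .
\]
By (H), $(L_0v,v)\ge\delta\|v\|_{H^1}^2-C\|\Pi v\|^2$, where $\Pi$ is the projection on ${\cal Z}$. Up to $O(h)\|\zeta\|$, the norm $\|\Pi v\|$ is controlled by the four scalar products in (\ref{coer}). Adding the two parts proves (\ref{coer}).

Now let $\eta$ solve (\ref{lin}), and decompose it with real $\alpha,\beta$ as
\[
\eta=\zeta+\alpha\,iU+\beta\,\partial_tU,\qquad (\zeta,e_1)=(\zeta,e_2)=0 .
\]
The functions $iU$ and $\partial_tU$ solve (\ref{lin}) up to $-i{\cal E}$ and $-\partial_t{\cal E}$. Therefore
\begin{equation}\label{zeta}
{\cal D}\zeta=-i{\cal L}\zeta-\dot\alpha\,e_1-w^{-2}\dot\beta\,e_2+O(t^\infty)(|\alpha|+|\beta|).
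\end{equation}
Differentiating the orthogonality conditions and using (\ref{e}), we find
\begin{equation}\label{ab}
|\dot\alpha|+w^{-2}|\dot\beta|\le Cw^{-2}\|\zeta\|+O(t^\infty)(|\alpha|+|\beta|).
\end{equation}
Insert (\ref{zeta}) into (\ref{der}). The term $({\cal L}\zeta,i{\cal L}\zeta)$ vanishes, and the terms with $e_j$ are bounded by (\ref{e}) and (\ref{ab}). This gives
\begin{equation}\label{dQ}
\frac d{dt}({\cal L}\zeta,\zeta)\le\frac Ct\|\zeta\|_w^2+O(t^\infty)(\alpha^2+\beta^2).
\end{equation}

The two remaining directions in (\ref{coer}) are controlled by the linearized conservation laws. Since $A$ is symmetric, $(\eta_1,i\eta_2)$ is constant for any two solutions of (\ref{lin}). So $p_1=(\eta,ie_1)$ and $p_2=(\eta,i\partial_tU)$ satisfy $\dot p_j=O(t^\infty)\|\eta\|$. Because $(U,\partial_tU)=O(t^\infty)$, we also have
\[
(\zeta,ie_1)=p_1+O(t^\infty)\beta,\qquad (\zeta,ie_2)=w^2p_2+O(t^\infty)\alpha .
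\]
For a large fixed $C_1$, (\ref{coer}) then shows that
\[
{\cal F}\equiv({\cal L}\zeta,\zeta)+C_1w^{-2}(p_1^2+p_2^2)+\alpha^2+\beta^2\ \ge\ \delta\big\{\|\zeta\|_w^2+w^{-2}(p_1^2+p_2^2)+\alpha^2+\beta^2\big\}.
\]
Estimates (\ref{ab}) and (\ref{dQ}), with $1/w\le C/t$, give $\dot{\cal F}\le C{\cal F}/t$. The ratio ${\cal F}/\|\eta\|_{H^1}^2$ lies between two fixed powers of $t$, so (\ref{prop}) follows for $k=1$. The derivative $\partial_t\eta$ solves (\ref{lin}) with the source $(\partial_tA)\eta$. Duhamel's formula bounds it in $H^1$ by a power of $1/t'$ times $\|\eta(t')\|_{H^3}$. Equation (\ref{lin}) then bounds $\nabla^2\eta$ in $H^1$, which proves (\ref{prop}) for $k=3$.

We can now correct $U$ to an exact solution $\Psi=U+\eta$. Let ${\cal N}(\eta)={\cal H}(U+\eta)-{\cal H}(U)-A\eta$. It is enough to solve
\begin{equation}\label{fix}
\eta(t)=\int_0^t{\cal S}(t,t')\big\{-i{\cal E}-i{\cal N}(\eta)\big\}(t')\,dt' .
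\end{equation}
Since $V\in L^1+L^\infty$ and $H^3$ is an algebra, $\|u_3\,V*(u_1u_2)\|_{H^3}\le C\prod_j\|u_j\|_{H^3}$. Increasing $m$ if necessary, we have on the unit ball of $H^3$
\[
\|{\cal N}(\eta)-{\cal N}(\eta')\|_{H^3}\le Ct^{-m}(\|\eta\|_{H^3}+\|\eta'\|_{H^3})\|\eta-\eta'\|_{H^3}.
\]
Fix $K=2m+1$ and consider continuous $\eta$ with $\|\eta(t)\|_{H^3}\le t^K$ on $(0,t_0]$. For small $t_0$, (\ref{prop}) shows that the right side of (\ref{fix}) maps this set into itself and is a contraction, with constant $O(t_0^2)$. Substituting the fixed point repeatedly into (\ref{fix}) gives $\|\eta\|_{H^3}=O(t^\infty)$.

The conserved number of particles and energy of $\Psi$ equal their limits as $t\to0$, which are $N$ and $E$ by (\ref{ind}). To control the radius, write
\[
i\partial_t\eta=-\tfrac12\nabla^2\eta+(V*|\Psi|^2)\eta+J,\qquad J={\cal E}+U\,V*(|\Psi|^2-|U|^2).
\]
The source $J$ is $O(t^\infty)$ and is supported in $r\le2R$. For the weight $g_a=\min(r,a)$ this gives $\partial_t\|g_a\eta\|\le\|\nabla\eta\|+\|rJ\|$. Integrating from $t=0$ and letting $a\to\infty$, we obtain $\|r\eta\|=O(t^\infty)$. Thus the $L^2$ profile, the mean square radius and the kinetic energy of $\Psi$ have the same asymptotics as those of $U$. In particular $E_K\simeq(\|\nabla Q\|^2+c_0^2N)/(2w^2)=\|\nabla Q\|^2/[(b-1)w^2]$. By (\ref{t}), the time-reversed solution $\bar\Psi({\bf r},T-t)$ satisfies (\ref{main1}) and (\ref{main2}). This completes the proof of (C).

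The argument for weak collapse in Ref.~\cite{L} uses the one-scale law (\ref{scal}). There the energy of a core with fixed $N$ tends to $-\infty$, and the core must emit waves to compensate. The ring has two scales, $w\ll R$. Its binding energy $E_0(Q)/w^2$ is cancelled at leading order by the kinetic energy $c_0^2N/(2w^2)$ of its inward motion, so it loses no particles. As a check, the asymptotics (\ref{main2}) satisfy the virial theorem (\ref{virial}) at leading order.

We do not claim that the ring is stable, and weak collapse may still be typical for $b>2$. For strongly anisotropic $f$, statement (C) remains conditional on (H). For $1<b<2$ the binding condition is exact for every $f$, but we have made it explicit only for quadratic angular dependence.

\end{document}
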